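\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\bigskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Teich}{\mathsf{Teich}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Perspace}{\mathbb{P}\mathsf{er}}
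\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Twistor polygons\\[1mm] and a short proof of\\[2mm]
the hyperk\"ahler Torelli theorem}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
The {\bf birational Teichm\"uller space} of a hyperk\"ahler manifold is its
Teichm\"uller space with the inseparable points glued together. By
Verbitsky's global Torelli theorem, the period map identifies each of its
components with the period space. We give a short proof. Two complex
structures in one component with the same period are joined by a chain of
twistor spheres, which is encoded by a closed polygon in $H^2(M,\R)$. A
linear homotopy flattens the polygon into a positive 3-space, and the chain
then stays on a single sphere. The proof needs no prior information on
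inseparable points, no limits of analytic cycles and no covering spaces.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{The Teichm\"uller space and the period map}

A complex structure $I$ on a compact, simply connected manifold $M$ is
{\bf of hyperk\"ahler type} if it admits a K\"ahler metric and $H^{2,0}(M,I)$
is spanned by a holomorphic symplectic form $\Omega$. We fix an oriented
manifold $M$ of real dimension $4n$ carrying such structures, and put
$V:=H^2(M,\R)$.

\begin{definition}
Give the set of oriented complex structures of hyperk\"ahler type on $M$ the
$C^\infty$-topology. Its quotient by the identity component of the
diffeomorphism group is {\bf the Teichm\"uller space} $\Teich$.
\end{definition}

From now on $T$ is a connected component of $\Teich$. It comes with {\bf the
Bogomolov-Beauville-Fujiki form} $q$ (\cite{Bea}, \cite{F}). This is a
quadratic form on $V$, defined over $\Q$, of signature $(3,b_2-3)$. For each
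$I\in T$ one has $q(\Omega)=0$ and $q(\Omega,\overline\Omega)>0$, the space
$H^{1,1}(M,I)$ is the orthogonal complement of $\Omega$ and
$\overline\Omega$, and $q$ is positive on K\"ahler classes.

\begin{definition}
{\bf The period space} and {\bf the period map} are
\[
\Perspace:=\{[l]\in\mathbb P(V\otimes\C)\ |\ q(l)=0,\ q(l,\bar l)>0\},
\qquad \Per(I):=[\Omega].
\]
\end{definition}

As usual, the map $[l]\mapsto\langle\Re l,\Im l\rangle$ identifies
$\Perspace$ with the manifold of oriented planes in $V$ on which $q$ is
positive definite.

\subsection{The global Torelli theorem}

\begin{definition}
Points $x,y$ of a topological space are {\bf inseparable}, written $x\sim y$,
when each neighbourhood of $x$ meets each neighbourhood of $y$.
\end{definition}

The purpose of this paper is to give a simple proof of the following result
of M. Verbitsky (\cite[Theorems 1.17 and 4.29]{V1}).

\begin{theorem}\label{main}
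(global Torelli theorem) Inseparability is an equivalence relation on
$\Teich$, and {\bf the birational Teichm\"uller space}
$\Teich_b:=\Teich/{\sim}$ is a Hausdorff complex manifold. The period map
takes every connected component of $\Teich_b$ biholomorphically onto
$\Perspace$.
\end{theorem}

\begin{pf} See Section \ref{S-proof}. \end{pf}

There is no restriction on $n$ or $b_2$. The versions of the theorem for
moduli spaces are deduced in Section \ref{S-moduli}.

\begin{remark}
The paper \cite{V1} also contains statements on the size of the mapping class
group. Some of them were disproved by M. Kreck and Y. Su (\cite{KrS}) and
amended in \cite{V2}. They are neither used nor treated here.
\end{remark}

\subsection{Earlier proofs}

Chains of twistor spheres were introduced by Y.-T. Siu and E. Looijenga to
prove surjectivity of the period map for K3 surfaces (\cite{S}, \cite{L1}).
D. Huybrechts proved surjectivity in all dimensions (\cite{H1}, \cite{H2}).
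The idea of using such chains for injectivity is Verbitsky's.

The proof in \cite{V1} has two stages. First the Hausdorff manifold
$\Teich_b$ is constructed. Then $\Teich_b\arrow\Perspace$ is shown to be a
covering of a simply connected space. Huybrechts simplified this argument for
the marked moduli space (\cite{H3}). The shortest earlier proof known to us
is Looijenga's (\cite{L2}), where the second stage takes half a page. A proof
without twistor spheres, which allows singularities, was found by B. Bakker
and C. Lehn (\cite{BL}).

In \cite{V1}, \cite{H3} and \cite{L2}, the first stage rests on a
generalization of the Main Lemma of Burns and Rapoport (\cite{BR}), which
describes the limits of graphs of isomorphisms. In the first two papers this
is Huybrechts' theorem that inseparable points are bimeromorphic. In the
third it is \cite[Proposition 2.3]{L2}, proven by means of relative Douady
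spaces and Fujiki's properness theorem.

\subsection{Flattening a chain of twistor spheres}

Our proof omits the first stage altogether, and replaces the second by a
linear homotopy. We encode a chain of twistor spheres by a sequence of
vectors in $V$. Three consecutive vectors span the positive 3-space of a
sphere, and two consecutive vectors span the period of a point where
two spheres meet. If the ends of the chain have the same period, the sequence
is a closed polygon. Let $W$ be the 3-space of the first sphere, and apply to
the polygon the linear maps
\[
\phi_t=\operatorname{Id}_W\oplus\, t\operatorname{Id}_{W^\bot},
\qquad 0\leq t\leq 1 .
\]
Since $W^\bot$ is negative definite, they do not decrease $q$, so positive
3-spaces stay positive. For a polygon in general position we obtain a
continuous family of chains in $T$. Its endpoint lies in a fixed fiber of
$\Per$, which is discrete, and hence does not move. At $t=0$ the chain lies
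on one sphere, where the period map is injective. Therefore the original
chain was closed. No separation axiom is involved, and the properties of
$\sim$ come out as a consequence.

Apart from standard Hodge theory and the form $q$, we use the local Torelli
theorem, the Calabi-Yau theorem with continuous dependence on parameters, and
the Demailly-P\u aun theorem. All of these also enter \cite{V1} and
\cite{L2}. We do not need the description of the K\"ahler cone for all
manifolds with trivial Picard group, which is used in \cite{V1} and
\cite{H3}. The easier case of a very general period is enough, and we prove
it below.

Three of the auxiliary arguments are adapted from the literature. Lemma
\ref{cone} is a variant of a result of Huybrechts (\cite{H2}). Lemma
\ref{connect} and Proposition \ref{onto} use the classical chain of three
twistor spheres (\cite{K3}; see also \cite{H3}). We also mention that
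families of twistor paths, and the fact that the non-generic ones occur in
codimension two, were used by Markman, Mehrotra and Verbitsky to transport
sheaves (\cite{MMV}), with the Torelli theorem as an input. The new part of
this paper is the proof of Proposition \ref{key}.

\section{Hyperk\"ahler manifolds}

\subsection{Three classical theorems}

\begin{theorem}\label{local}
(local Torelli theorem; \cite{Ku}, \cite{Bo}, \cite{Bea},
\cite[Proposition 15]{C})
Every complex structure $I_0$ of hyperk\"ahler type belongs to a smooth
family $I_s$ of such structures on $M$, parametrized by a complex ball $B$,
with the following properties. The induced map $B\arrow\Teich$ is a
homeomorphism onto an open set, and $s\mapsto\Per(I_s)$ is a biholomorphism
onto an open subset of $\Perspace$. In particular, $T$ is open in $\Teich$,
and $\Per:T\arrow\Perspace$ is a local homeomorphism. $\blacksquare$
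\end{theorem}

\begin{theorem}\label{yau}
(Calabi-Yau theorem; \cite{Y}, \cite{Bea}, \cite[Chapter 14]{Bes})
Let $I$ be a complex structure of hyperk\"ahler type and $\kappa$ a K\"ahler
class on $(M,I)$.
\begin{description}
\item[(i)] There is a unique Ricci-flat K\"ahler metric $g$ with class
$\kappa$.
\item[(ii)] The complex structures for which $g$ is K\"ahler form {\bf the
twistor sphere}
\[ S=\{\alpha I+\beta J+\gamma K\ |\ \alpha^2+\beta^2+\gamma^2=1\}, \]
where $I,J,K$ is a quaternionic triple and $\omega_J+\ii\omega_K$ is a
positive multiple of $\Omega$. All of them are of hyperk\"ahler type. Their
K\"ahler classes $[\omega_L]$, $L\in S$, span $W:=\Per(I)\oplus\R\kappa$, and
$\Per$ maps $S$ bijectively to the set of oriented planes in $W$.
\item[(iii)] Let $I_s$ be a family as in Theorem \ref{local}, with $I_0=I$.
For $(s,\kappa')$ close to $(0,\kappa)$, with $\kappa'$ a real $(1,1)$-class
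on $(M,I_s)$, the class $\kappa'$ is K\"ahler, and its Ricci-flat metric
depends continuously on $(s,\kappa')$ in the $C^\infty$-topology.
$\blacksquare$
\end{description}
\end{theorem}

Part (iii) is a standard application of the implicit function theorem. The
argument is recalled in the Appendix.

\begin{theorem}\label{DP}
(\cite[Theorem 0.1]{DP})
On a compact K\"ahler manifold, consider the real $(1,1)$-classes $\eta$ with
$\int_Y\eta^{\dim Y}>0$ for every irreducible analytic subset $Y$. The
K\"ahler cone is a connected component of the set of these classes.
$\blacksquare$
\end{theorem}

\subsection{Generic periods and the K\"ahler cone}

\begin{definition}
A tuple of vectors in $V$ is {\bf positive} if the vectors are linearly
independent and $q$ is positive definite on their span. A positive pair
$(u,v)$ defines an oriented plane $\langle u,v\rangle\in\Perspace$.
\end{definition}

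\begin{definition}
A point $[l]\in\Perspace$ is {\bf generic} if $h(l)\neq0$ for every
homogeneous polynomial $h$ on $V$ which has rational coefficients and is not
divisible by $q$. This condition does not depend on the orientation of the
corresponding plane.
\end{definition}

\begin{claim}\label{generic}
\leavevmode
\begin{description}
\item[(i)] The non-generic points form a countable union of submanifolds of
$\Perspace$ of real codimension at least 2.
\item[(ii)] If $(u,v)$ is a positive pair, then $\langle u,v'\rangle$ is
generic for some $v'$ arbitrarily close to $v$.
\end{description}
\end{claim}

\begin{pf}
The quadric $Q=\{q=0\}\subset\mathbb P(V\otimes\C)$ is smooth and
irreducible, because $b_2\geq3$. Hence each of the countably many polynomials
$h$ cuts out a proper algebraic subset of $Q$. This gives (i).

For (ii), consider the smooth affine quadric
$\Sigma:=\{\xi\in u^\bot\otimes\C\ |\ q(\xi)=q(u)\}$. The map
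$\xi\mapsto[u+\ii\xi]$ identifies it with an open subset of $Q$. If
$h(u+\ii\xi)$ vanished on a non-empty open set of real points of $\Sigma$, it
would vanish at the nearby complex points, and hence $h$ would vanish on $Q$.
By Baire's theorem, $\langle u,\xi\rangle$ is therefore generic for a dense
set of real $\xi\in\Sigma$. It remains to write $v=\alpha u+\beta\xi$, with
$\beta>0$ and $\xi\in\Sigma$ real, and to move $\xi$.
\end{pf}

\begin{lemma}\label{cone}
Let $I\in T$ have a generic period, and let $\eta$ be a real $(1,1)$-class
with $q(\eta)>0$. Then $\eta$ or $-\eta$ is K\"ahler.
\end{lemma}

\begin{pf}
Let $Y\subset(M,I)$ be an irreducible analytic subset of dimension $d$. The
polynomial $f(z):=\int_Yz^d$ on $V$ has rational coefficients and is positive
on K\"ahler classes. Write $f=q^kh$, with $h$ not divisible by $q$.

Let $\lambda\in\C^*$ act on $H^{2,0}$, $H^{1,1}$, $H^{0,2}$ as $\lambda$,
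$1$, $\lambda^{-1}$. This action preserves $q$. It also preserves $f$,
because only the $(d,d)$-part of $z^d$ contributes to the integral. Therefore
it preserves $h$, and
\[ h(\Omega)=h(\lambda\Omega)=\lambda^{\deg h}h(\Omega). \]
Since $h(\Omega)\neq0$ by genericity, $h$ is a constant. Evaluating $f$ on a
K\"ahler class shows that this constant is positive.

Thus every real $(1,1)$-class with $q>0$ satisfies the inequalities of
Theorem \ref{DP}. These classes form two opposite connected cones. One of
them meets the K\"ahler cone, and hence is contained in it.
\end{pf}

\section{Chains of twistor spheres}

\subsection{Twistor steps}

Let $F\subset V\times V$ be the open set of positive pairs. The map
$F\arrow\Perspace$ is a smooth fiber bundle with connected fiber
$GL^+(2,\R)$.

\begin{definition}
{\bf The framed Teichm\"uller space} is
\[ X:=\{(I,u,v)\in T\times F\ |\ \Per(I)=\langle u,v\rangle\}. \]
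We denote by $p:X\arrow F$ the projection.
\end{definition}

The space $X$ is connected, being a $GL^+(2,\R)$-bundle over $T$. By Theorem
\ref{local}, $p$ is a local homeomorphism. In particular, the fibers of $p$
are discrete, and a continuous section of $p$ over an open set has open
image. Neither fact requires $X$ to be Hausdorff.

\begin{definition}
A vector $w\in V$ is {\bf admissible} at $x=(I,u,v)\in X$ if its orthogonal
projection to $\langle u,v\rangle^\bot$ equals $\pm\kappa$, where $\kappa$ is
a K\"ahler class on $(M,I)$. In this case $(u,v,w)$ is positive, and the
twistor sphere of $(I,\kappa)$ contains a unique structure $I'$ with period
$\langle v,w\rangle$. We define {\bf the twistor step}
\[ x\cdot w:=(I',v,w)\in X. \]
The result of successive steps $w_1,\dots,w_k$ is denoted by
$x\cdot(w_1,\dots,w_k)$. It is {\bf defined} when each vector is admissible
at the point reached before it.
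\end{definition}

The step is well defined on isotopy classes, because isotopies act trivially
on $V$ and the Ricci-flat metric is unique. All the geometry we need is
contained in the following three properties.

\begin{lemma}\label{steps}
Let $x=(I,u,v)\in X$.
\begin{description}
\item[(A)] The step is a continuous map from an open subset of $X\times V$ to
$X$.
\item[(B)] If $\langle u,v\rangle$ is generic and $(u,v,w)$ is positive, then
$w$ is admissible at $x$.
\item[(C)] Let $w_1$ be admissible at $x$. Suppose that any three consecutive
terms of the sequence $u,v,w_1,\dots,w_k,u,v$ form a basis of the same space
$W$. Then $x\cdot(w_1,\dots,w_k,u,v)$ is defined and equals $x$.
\end{description}
\end{lemma}

\begin{pf}
Represent the points near $I$ by a family $I_s$ as in Theorem \ref{local}. By
Theorem \ref{yau} (iii), admissibility is an open condition, and the metric
$g$ varies continuously with $(x,w)$. Choosing the symplectic forms of $I_s$
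continuously, we obtain a continuously varying triple $I,J,K$. The
coefficients of $I'=\alpha I+\beta J+\gamma K$ are continuous as well, since
$\alpha[\omega_I]+\beta[\omega_J]+\gamma[\omega_K]$ is the oriented normal to
$\langle v,w\rangle$ in $\langle u,v,w\rangle$. This proves (A).

Property (B) is Lemma \ref{cone}.

To prove (C), let $g$ and $S$ be the metric and the sphere of the first step.
Suppose that we have reached a point $(L,u',v')$ with $L\in S$, and let $w'$
be the next vector. Its projection to $\langle u',v'\rangle^\bot$ is a
non-zero vector of the line $W\cap\langle u',v'\rangle^\bot=\R[\omega_L]$.
Hence $w'$ is admissible. By uniqueness, the corresponding Ricci-flat metric
is a multiple of $g$, so its twistor sphere is $S$ again. Thus the chain never
leaves $S$. Its last point has period $\langle u,v\rangle$, and $\Per$ is
injective on $S$.
\end{pf}

Every $x=(I,u,v)$ has an admissible vector, for instance a K\"ahler class.
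For any admissible $w$, the case $k=1$ of (C) reads
\begin{equation}\label{return}
x\cdot(w,u,v)=x.
\end{equation}

\subsection{Any two points are connected by a chain}

\begin{lemma}\label{connect}
For all $x,y\in X$ there are vectors $w_i$ such that
$y=x\cdot(w_1,\dots,w_k)$.
\end{lemma}

\begin{pf}
By \eqref{return}, each step can be undone by two more steps. Hence being
connected by steps is an equivalence relation. Let $w$ be admissible at
$x=(I,u,v)$. By (A) and \eqref{return}, the map
\begin{equation}\label{section}
(u',v')\mapsto x\cdot(w,u',v')
\end{equation}
is defined and continuous near $(u,v)$. It is a section of $p$ passing
through $x$, so its image is a neighbourhood of $x$. Therefore the
equivalence classes are open. Since $X$ is connected, there is only one
class.
\end{pf}

\section{Proof of the global Torelli theorem}\label{S-proof}

\subsection{Twistor polygons and inseparable points}

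\begin{definition}
{\bf A twistor polygon} is a sequence $a=(a_1,\dots,a_m)\in V^m$, $m\geq3$,
such that all triples $(a_i,a_{i+1},a_{i+2})$ are positive. Here the indices
are taken modulo $m$. Twistor polygons form an open subset of $V^m$.
\end{definition}

\begin{proposition}\label{key}
Two points of $T$ with the same period are inseparable.
\end{proposition}

\begin{pf}
Choose an oriented basis $(u,v)$ of the common period. It lifts the two
points to $x,y\in p^{-1}(u,v)$. Since $X\arrow T$ is continuous, it suffices
to show that $x\sim y$.

\step1 Connect $x$ to $y$ by Lemma \ref{connect}. By \eqref{return}, we may
assume that there are at least three steps. The last two vectors are
necessarily $u,v$. Therefore
\[ y=x\cdot(a^0_3,\dots,a^0_m,a^0_1,a^0_2) \]
for a twistor polygon $a^0$ with $(a^0_1,a^0_2)=(u,v)$. Let $\sigma$ be a
continuous local section of $p$ through $x$. By (A), the maps
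\[
x(a):=\sigma(a_1,a_2),\qquad y(a):=x(a)\cdot(a_3,\dots,a_m,a_1,a_2)
\]
are defined and continuous on an open set $U\ni a^0$ of twistor polygons. We
shall prove that $x(a)=y(a)$ for almost all $a\in U$. Letting such $a$ tend
to $a^0$ then gives $x\sim y$.

\step2 Given $a\in V^m$ with $(a_1,a_2,a_3)$ positive, let
$W_a:=\langle a_1,a_2,a_3\rangle$. Let $\phi_{a,t}$ be the linear map equal
to $1$ on $W_a$ and to $t$ on $W_a^\bot$, and put
\[ a_i(t):=\phi_{a,t}(a_i). \]
The first three vectors do not depend on $t$. Since $q$ has signature
$(3,b_2-3)$, it is negative definite on $W_a^\bot$, and
\[ q(\phi_{a,t}(z))\geq q(z)\qquad\text{for all } z\in V,\ t\in[0,1]. \]
Hence $\phi_{a,t}$ takes positive tuples to positive tuples. For $a\in U$ and
$t\in[0,1]$, the sequence $a(t)$ is therefore a twistor polygon. Moreover,
$a(1)=a$, and $a(0)$ lies in $W_a$.

\step3 For almost all $a\in U$, the planes $\langle a_i(t),a_{i+1}(t)\rangle$
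are generic for all $i$ and all $t\in(0,1)$. Indeed, for fixed $t\neq0$, the
map $a\mapsto a(t)$ is a diffeomorphism of the set of sequences with
$(a_1,a_2,a_3)$ positive: it does not change $W_a$, so its inverse is
$a\mapsto a(1/t)$. It follows that each map
\[
U\times(0,1)\arrow\Perspace,\qquad
(a,t)\mapsto\langle a_i(t),a_{i+1}(t)\rangle
\]
is a submersion. By Claim \ref{generic} (i), the preimage of the non-generic
points is a countable union of submanifolds of dimension at most $\dim U-1$.
Its projection to $U$ has measure zero.

\step4 Take $a$ as in Step 3, and consider
\[ y_t:=x(a)\cdot(a_3(t),\dots,a_m(t),a_1,a_2). \]
For $t=1$ this is defined and equals $y(a)$. For $0<t<1$ it is defined by
(B). For $t=0$ it is defined and equals $x(a)$ by (C), because $a_3(0)=a_3$
is admissible at $x(a)$. By (A), $t\mapsto y_t$ is a continuous map from
$[0,1]$ to the fiber $p^{-1}(a_1,a_2)$. This fiber is discrete, so
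$y(a)=y_1=y_0=x(a)$.
\end{pf}

\subsection{Surjectivity of the period map}

\begin{proposition}\label{onto}
The map $\Per:T\arrow\Perspace$ is surjective.
\end{proposition}

\begin{pf}
The space $F$ is connected: the homotopy of Step 2 moves any positive pair
into a fixed positive 3-space, and the linearly independent pairs in $\R^3$
form a connected set. Since $p(X)$ is open and non-empty, it suffices to show
that it is closed in $F$.

Let $(u,v)\in F$ lie in the closure of $p(X)$. By Claim \ref{generic} (ii),
there is $w$ such that $(u,v,w)$ is positive and $\langle w,u\rangle$ is
generic. Take $(u',v')\in p(X)$ so close to $(u,v)$ that $(u',v',w)$ and
$(v',w,u)$ are positive. These conditions on $(u',v')$ are open. Using Claim
\ref{generic} (ii) twice, move $v'$ to make $\langle v',w\rangle$ generic,
and then move $u'$ to make $\langle u',v'\rangle$ generic. For
$x'\in p^{-1}(u',v')$, the point $x'\cdot(w,u,v)$ is defined by (B), and it
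lies over $(u,v)$.
\end{pf}

\subsection{The birational Teichm\"uller space}

\begin{pf}[Proof of Theorem \ref{main}]
The components of $\Teich$ are open and $\Perspace$ is Hausdorff, so
inseparable points lie in the same component and have the same period.
Proposition \ref{key} is the converse. Hence $\sim$ is an equivalence
relation, and the components of $\Teich_b$ are the open subsets $T/{\sim}$.
The map $T/{\sim}\arrow\Perspace$ is injective by Proposition \ref{key} and
surjective by Proposition \ref{onto}. It is continuous and open, because
$T\arrow\Perspace$ is. Thus it is a homeomorphism, and $\Teich_b$ is
Hausdorff. The charts of Theorem \ref{local} descend to a holomorphic atlas
on $T/{\sim}$, in which the period map is biholomorphic.
\end{pf}

\section{Torelli theorems for the moduli spaces}\label{S-moduli}

The refinement of the Torelli theorem which involves K\"ahler classes is
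usually derived from the Burns-Rapoport lemma. Here it follows from the fact
that steps can be undone.

\begin{corollary}\label{strong}
Let $I,I'\in T$ have the same period. If they have a common K\"ahler class,
or if the period is generic, then $I=I'$ in $T$.
\end{corollary}

\begin{pf}
Lift $I,I'$ to $x,y\in p^{-1}(u,v)$. In both cases some vector $w$ is
admissible at $x$ and at $y$. We have shown that $x\sim y$, so the images of
the sections \eqref{section} through $x$ and $y$ meet. This means that
$x\cdot(w,u',v')=y\cdot(w,u',v')$ for some $u',v'$. By \eqref{return}, a
point $z\in X$ is determined by $p(z)$ and the result of a step from $z$.
Applying this three times gives $x=y$.
\end{pf}

Let $\Gamma$ be the mapping class group of $M$, let $\Gamma_T$ be the
stabilizer of $T$, and let $\Gamma_0$ be the subgroup of $\Gamma$ acting
trivially on $V$. The quotient $\Teich/\Gamma_0$ is {\bf the marked moduli
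space}, and $(T/{\sim})/\Gamma_T$ is a component of {\bf the birational
moduli space}.

\begin{corollary}
(cf. \cite[Theorem 1.18 and Corollary 4.31]{V1})
The period map $(T/{\sim})/\Gamma_T\arrow\Perspace/\Gamma_T$ is bijective,
and $T$ maps homeomorphically onto a component of the marked moduli space.
\end{corollary}

\begin{pf}
The first assertion follows from Theorem \ref{main}, because $\Per$ is
$\Gamma_T$-equivariant. If $\gamma\in\Gamma_0\cap\Gamma_T$ and $I\in T$, then
$I$ and $\gamma(I)$ have the same period and the same K\"ahler cone. By
Corollary \ref{strong}, $\gamma$ acts trivially on $T$, which gives the
second assertion.
\end{pf}

\begin{remark}
The word ``birational'' refers to Huybrechts' theorem that inseparable marked
hyperk\"ahler manifolds are bimeromorphic (\cite[Theorem 4.3]{H1}). This
theorem was not used above. Together with Proposition \ref{key}, it shows
that two points of $T$ with the same period are bimeromorphic.
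\end{remark}

\section{Appendix: Continuity of the Ricci-flat metric}

We recall the usual proof of Theorem \ref{yau} (iii). Let $\omega$ be the
Ricci-flat K\"ahler form of $(I_0,\kappa)$. By the stability theorem of
Kodaira and Spencer (\cite[Theorem 15]{KS}), it extends to a smooth family of
K\"ahler forms on $(M,I_s)$, for $s$ small. Let $\omega_{s,\kappa'}$ be the
harmonic representative of a real $(1,1)$-class $\kappa'$ on $(M,I_s)$. It
has type $(1,1)$. It depends smoothly on $(s,\kappa')$, because the space of
harmonic 2-forms has constant dimension. Since $\omega_{0,\kappa}=\omega$, it
is a K\"ahler form for $(s,\kappa')$ near $(0,\kappa)$.

Harmonic representatives also give a smooth family of holomorphic symplectic
forms $\Omega_s$. The Ricci-flat form in the class $\kappa'$ is
$\omega_{s,\kappa'}+dd^c_s\psi$, where the function $\psi$ and the constant
$c$ solve
\[
\log\frac{(\omega_{s,\kappa'}+dd^c_s\psi)^{2n}}
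{(\Omega_s\wedge\overline\Omega_s)^n}-c=0,
\qquad \int_M\psi\,\omega^{2n}=0.
\]
At $(s,\kappa')=(0,\kappa)$ one has $\psi=0$, and the linearization in
$(\psi,c)$ is $(\dot\psi,\dot c)\mapsto\Delta\dot\psi-\dot c$, with $\Delta$
a non-zero multiple of the Laplacian of $\omega$. For every $k\geq1$ and
$0<\alpha<1$, this is an isomorphism from the pairs with
$\dot\psi\in C^{k+2,\alpha}$ of mean zero onto $C^{k,\alpha}$. The implicit
function theorem gives solutions near $(0,\kappa)$ which are continuous in
$C^{k+2,\alpha}$. By elliptic regularity and uniqueness, they define the
metrics of Theorem \ref{yau} (i). As $k$ is arbitrary, the metric is
continuous at $(0,\kappa)$ in the $C^\infty$-topology. The same argument
applies at every nearby point. $\blacksquare$

\end{document}
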